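\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{ques}[theorem]{Question}
\newenvironment{poc}{\begin{proof}[Proof of claim]}{\end{proof}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dB}{\delta_{\mathrm B}}
\newcommand{\DB}{\Delta_{\mathrm B}}
\newcommand{\one}{\mathbf 1}

\title{Rational and irrational blowup thresholds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The blowup threshold $\dB(H)$ is the minimum-degree density beyond which all
maximal $H$-free graphs are blowups of graphs of bounded order. Huang, Liu and
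Rong proved that $1/4$ is a blowup threshold, and asked whether the set of all
blowup thresholds is dense in some interval.

First, we prove that every rational number in $(0,1)$ is the blowup threshold of
a connected graph. More precisely, for each $r\ge3$ the $r$-chromatic graphs
realise every rational in $\left(\frac{r-3}{r-2},\frac{r-2}{r-1}\right]$. This
range is best possible.

Second, we show that along an increasing chain of induced subgraphs the threshold
can run through any finite decreasing sequence of rationals in the interior of
this range.

Third, we show that the rationals do not exhaust the spectrum: there is a
connected $3$-chromatic graph whose blowup threshold is irrational.
\end{abstract}

\section{Introduction}
\subsection{Background and related work}

Let $H$ be a graph with $\chi(H)=r\ge3$. By the Erd\H{o}s--Stone
theorem~\cite{ES46}, an $H$-free graph on $n$ vertices has minimum degree at most
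$(\frac{r-2}{r-1}+o(1))n$. Threshold problems ask how far below this bound
$H$-free graphs keep a simple structure. The oldest one, due to Erd\H{o}s and
Simonovits~\cite{ES73}, concerns the \emph{chromatic threshold} $\delta_\chi(H)$,
the minimum-degree density that forces bounded chromatic number. Allen,
B\"ottcher, Griffiths, Kohayakawa and Morris~\cite{ABGKM} proved that
\[
\delta_\chi(H)\in\left\{\frac{r-3}{r-2},\ \frac{2r-5}{2r-3},\ \frac{r-2}{r-1}\right\}.
\]
Thomassen's \emph{homomorphism threshold} $\delta_{\rm hom}(H)$ asks instead for
an $H$-free homomorphic image of bounded order~\cite{Tho02}.

We study the stronger notion introduced by Huang, Liu, Rong and Xu~\cite{HLRX}.
A \emph{blowup} of $F$ replaces the vertices of $F$ by independent sets, possibly
empty, and its edges by complete bipartite graphs. The \emph{blowup threshold}
$\dB(H)$ is the infimum of those $\alpha$ for which there is a graph $F$ such that
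every maximal $H$-free graph $G$ with $\delta(G)\ge\alpha|G|$ is a blowup of $F$.
Here $|G|$ is the number of vertices. Write
\[
\DB^{(r)}=\{\dB(H):\chi(H)=r\},\qquad \DB=\bigcup_{r\ge3}\DB^{(r)},\qquad
I_r=\left(\frac{r-3}{r-2},\frac{r-2}{r-1}\right].
\]

It is known that $\dB(K_r)=\frac{2r-5}{2r-3}$~\cite{LSSX} and
$\dB(C_{2k-1})=\frac1{2k-1}$~\cite{HLRX}. The work closest to ours is that of
Huang, Liu and Rong~\cite{HLR}. They proved that $0\notin\DB$, that $\dB$ is not
monotone under induced subgraphs, and that $\frac14\in\DB^{(3)}$. They asked for
a description of $\DB^{(3)}$, and whether $\DB$ is dense in some
interval~\cite[Questions 5.1 and 5.3]{HLR}; see also the survey~\cite{HL}.
Gishboliner, Huang and Liu~\cite{GHL} later proved that $\dB(H)>\frac{r-3}{r-2}$
whenever $\chi(H)=r\ge3$. Together with the Erd\H{o}s--Stone theorem, this gives
\begin{equation}\label{eq:range}
\DB^{(r)}\subseteq I_r .
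\end{equation}
They also showed that the homomorphism thresholds of $r$-chromatic graphs
accumulate at $\frac{r-2}{r-1}$.

Similar realisation problems have been studied for hypergraphs. Every rational in
$[0,1)$ is the codegree Tur\'an density of a finite family~\cite{GPRS}, and
irrational values occur both for Tur\'an densities~\cite{Pik} and for codegree
densities~\cite{XY}.

\subsection{Our contributions}

\paragraph{Rational values.}
We show that \eqref{eq:range} is the only restriction on rational values.

\begin{theorem}\label{thm:rational}
For every $r\ge3$ and every rational $\beta\in I_r$, there is a connected graph
$H$ with $\chi(H)=r$ and $\dB(H)=\beta$.
\end{theorem}

The intervals $I_r$ partition $(0,1)$. Combining Theorem~\ref{thm:rational} with
\eqref{eq:range}, we therefore answer the density question of~\cite{HLR}.

\begin{cor}
For every $r\ge3$ we have $\DB^{(r)}\cap\mathbb Q=I_r\cap\mathbb Q$, and the
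closure of $\DB^{(r)}$ is $\left[\frac{r-3}{r-2},\frac{r-2}{r-1}\right]$. In
particular, $\DB$ is dense in $[0,1]$.
\end{cor}

\paragraph{Non-monotonicity.}
The same graphs show that monotonicity fails by as much as \eqref{eq:range}
permits.

\begin{theorem}\label{thm:chain}
Let $r\ge3$, and let $\beta_1>\dots>\beta_\ell$ be rationals in the interior of
$I_r$. There are connected $r$-chromatic graphs $H_1,\dots,H_\ell$, each an
induced subgraph of the next, with $\dB(H_i)=\beta_i$ for all $i$.
\end{theorem}

\paragraph{An irrational value.}
After Theorem~\ref{thm:rational}, it is natural to guess that
$\DB=\mathbb Q\cap(0,1)$. This is false.

\begin{theorem}\label{thm:irrational}
There is a connected graph $H$ with $\chi(H)=3$ such that
$\dB(H)\in\mathbb Q(\sqrt{21})\setminus\mathbb Q$.
\end{theorem}

\subsection{Overview of the proofs}

\noindent\textbf{Frames and heads.}
To realise $p/m$, we take a \emph{frame} $\Phi$ with $m$ interchangeable
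terminals and attach a small bipartite \emph{head} to $p+1$ of them. Above
density $p/m$, any $m$ vertices include $p+1$ with many common neighbours, so
every copy of $\Phi$ extends to a copy of $H$. This standard averaging step is
also used in~\cite{HRS}. At density $p/m$, we build a graph that has only $m$
possible positions for the terminals and no room for the head. As in~\cite{HLR},
a matching between two small sets then forces many distinct neighbourhoods.

\medskip
\noindent\textbf{Repairing a frame.}
We must also find frames whose own threshold is close to $\frac{r-3}{r-2}$. A
dense graph with many distinct neighbourhoods has a non-edge that admits many
\emph{detours}. We choose $\Phi$ so that a copy with one edge replaced by a detour
can be turned back into a true copy. For $r=3$, long paths and cycles have this
property. For $r\ge4$, we use colouring gadgets to combine all small obstructions
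to $(r-1)$-colourability into one graph.

\medskip
\noindent\textbf{The irrational value.}
Near density $1/2$, a single forbidden graph can simulate a finite family of
forbidden rooted bipartite graphs. We design a family whose extremal graphs have
layers of weights $c_k$ with $c_{k+1}=5c_k-c_{k-1}$. A positive solution is
summable only if $c_{k+1}/c_k=(5-\sqrt{21})/2$, and this ratio determines the
threshold. The use of a self-similar extremal structure to produce an irrational
value is in the spirit of Pikhurko's work~\cite{Pik}.

\subsection{Organization of the paper}
Section~\ref{sec:lower} defines the graphs for Theorems~\ref{thm:rational}
and~\ref{thm:chain} and proves the lower bound. It also reduces the upper bound
to a statement about frames, which is proved in Section~\ref{sec:upper}.
Section~\ref{sec:irr} proves Theorem~\ref{thm:irrational}, and
Section~\ref{sec:end} lists open problems.

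\section{Lower bound constructions}\label{sec:lower}

Two vertices are \emph{twins} if they have the same neighbourhood. A graph is a
blowup of a graph on at most $C$ vertices exactly when it has at most $C$ twin
classes. The disjoint union of all graphs on at most $C$ vertices is a common
template for these graphs. So in the definition of $\dB$ we may simply ask for a
bounded number of twin classes, and we may ignore graphs of bounded order. Our
lower bounds use the following principle from~\cite[Section 3.1]{HLR}.

\begin{fact}\label{fact:lower}
Suppose that for all $\eps>0$ and $N$ there are an $H$-free graph $G$ with
$\delta(G)\ge(\alpha-\eps)|G|$ and a set $T$ of $N$ vertices with the following
property: every supergraph of $G$ on $V(G)$ in which two vertices of $T$ are twins
contains $H$. Then $\dB(H)\ge\alpha$.
\end{fact}

\begin{proof}
A maximal $H$-free supergraph of $G$ on $V(G)$ has at least $N$ twin classes, and
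its minimum degree is at least $\delta(G)$.
\end{proof}

\subsection{The forbidden graphs}
In this section and the next, $q=r-1\ge2$. A \emph{petal} is a connected graph
$\Pi$ with a root $o$ such that $\chi(\Pi)=q+1$ and $\Pi-o$ is $q$-colourable.

\begin{definition}
Let $\Pi$ be a petal and let $L\ge3$. The \emph{frame} $\Phi(\Pi,L,m)$ consists of
\emph{terminals} $y_1,\dots,y_m$, two copies of $\Pi$ rooted at each terminal, and
a path of length $L$ between each pair of terminals. These pieces share no
vertices other than terminals.

For $p<m$, the graph $H(\Pi,L,m,p,s)$ is obtained from the frame by adding a
\emph{head} with new vertices $u,a,a',w_1,\dots,w_s$. Each $w_i$ is joined to
$y_1,\dots,y_{p+1}$. Both $a$ and $a'$ are joined to $y_1,\dots,y_p$. Finally, $u$
is joined to $a,a',w_1,\dots,w_s$.
\end{definition}

Write $\Phi$ and $H$ for these graphs. Every permutation of the terminals extends
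to an automorphism of $\Phi$. The graph $H$ is connected. The terminals are
independent and deleting them leaves a $q$-colourable graph, so $\chi(H)=q+1$.
Call a triple $(m,p,s)$ of positive integers \emph{admissible} if
\[
m-\lceil m/p\rceil\ge p+1\qquad\text{and}\qquad
\frac pm\le\Bigl(1-\frac1s\Bigr)\Bigl(1-\frac1q\Bigr).
\]

\begin{lemma}\label{lem:lower}
If $(m,p,s)$ is admissible, then $\dB(H)\ge p/m$.
\end{lemma}

\begin{proof}
Let $Z=\{z_i:i\in\mathbb Z_m\}$, and call a set of $p$ cyclically consecutive
vertices of $Z$ an \emph{arc}. The $\lceil m/p\rceil$ vertices
$z_0,z_p,z_{2p},\dots$ meet every arc. Hence there is a set $Z_0\subseteq Z$ of
size $p+1$ containing no arc. Fix $Z_1\subseteq Z_0$ of size $p$. Given $N$, let
$n$ be a large multiple of $ms$, and build $G$ from the independent set $Z$ as
follows.
\begin{itemize}
\item Add a complete $q$-partite graph with parts $V_1,\dots,V_q$ of size $n$.
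Split each $V_j$ into $m$ equal sets, one for each arc, and join each set to its
arc.
\item Add a set $W$ of $s$ vertices, each joined to $Z_0$. Split
$V_2\cup\dots\cup V_q$ into $s$ equal sets, and join the $i$th vertex of $W$ to
all of these sets except the $i$th.
\item Add a set $T$ of $N$ vertices, each joined to $Z_1\cup V_2\cup\dots\cup V_q$.
\item Add a set $U$ of $N$ vertices, each joined to $W$ and to all $V_j$ with
$j\ne2$. Place a perfect matching between $T$ and $U$.
\end{itemize}
Vertices of $Z$ have degree at least $(p/m)qn$, and all other vertices have degree
at least $(1-1/s)(q-1)n$. So $\delta(G)\ge(p/m-o(1))|G|$ as $n\to\infty$.

\begin{claim}
The graph $G$ is $H$-free.
\end{claim}

\begin{poc}
Consider an embedding of $H$. The graph $G-Z$ is $q$-colourable: put $W\cup T$
with $V_1$, and $U$ with $V_2$. So every petal meets $Z$. The $m$ pairs of petals
are disjoint and $|Z|=m$, so each pair contains exactly one vertex of $Z$. This
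vertex lies in both petals, so it is the terminal. Thus the terminals are mapped
onto $Z$, and the head avoids $Z$.

Only the vertices of $W$ have $p+1$ neighbours in $Z$. Hence $w_1,\dots,w_s$ are
mapped onto $W$, and $y_1,\dots,y_{p+1}$ onto $Z_0$. The common neighbourhood of
$W$ is $Z_0\cup U$, so $u$ is mapped into $U$. The images of $a,a'$ lie outside
$W$ and have $p$ neighbours in $Z_0$. Since $Z_0$ contains no arc, both lie in $T$.
But a vertex of $U$ has only one neighbour in $T$.
\end{poc}

Suppose that two vertices of $T$ are twins in a supergraph of $G$. Then they have
a common neighbour in $U$. These three vertices and $W$ form a head attached to
$Z_0$. Each vertex of $Z$ has at least $n/m$ neighbours in every $V_j$, so the
petals and paths can be embedded in $Z\cup V_1\cup\dots\cup V_q$ with terminal set
$Z$. This gives a copy of $H$, and Fact~\ref{fact:lower} applies.
\end{proof}

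\subsection{Proofs of Theorems~\ref{thm:rational} and~\ref{thm:chain}}

\begin{lemma}\label{lem:head}
We have $\dB(H)\le\max\{p/m,\dB(\Phi)\}$.
\end{lemma}

\begin{proof}
Let $G$ have $n$ vertices and $\delta(G)\ge(p/m+\eps)n$, with $n$ large. Suppose
that $G$ contains a copy of $\Phi$. The degrees of its terminals sum to at least
$(p+\eps m)n$, so at least $\eps n$ vertices are adjacent to $p+1$ or more
terminals. Hence some $p+1$ terminals have a set $X$ of at least $\eps2^{-m-1}n$
common neighbours outside the copy. By the symmetry of $\Phi$, we may take them to
be $y_1,\dots,y_{p+1}$. By averaging, some vertex outside the copy has at least
$s+2$ neighbours in $X$. This gives a head, so $H\subseteq G$.

Thus, if $G$ is maximal $H$-free, it is $\Phi$-free. It is then maximal
$\Phi$-free, because $\Phi\subseteq H$. The lemma follows.
\end{proof}

The remaining ingredient is proved in the next section.

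\begin{theorem}\label{thm:frame}
For every $q\ge2$ and $\frac{q-2}{q-1}<\beta<\frac{q-1}q$, there are a petal $\Pi$
and an integer $L\ge3$ such that $\dB(\Phi(\Pi,L,m))\le\beta$ for all $m$.
\end{theorem}

\begin{proof}[Proof of Theorems~\ref{thm:rational} and~\ref{thm:chain}]
Let $\beta_1>\dots>\beta_\ell$ be rationals in the interior of $I_r$. Write
$\beta_i=p/m_i$ with a common numerator. If $p$ and $s$ are large enough, every
$(m_i,p,s)$ is admissible. Take $\Pi$ and $L$ from Theorem~\ref{thm:frame} for
$\beta_\ell$, and put $H_i=H(\Pi,L,m_i,p,s)$. Lemmas~\ref{lem:lower}
and~\ref{lem:head} give $\dB(H_i)=\beta_i$. Since $m_i<m_{i+1}$, the graph $H_i$
is an induced subgraph of $H_{i+1}$.

This proves Theorem~\ref{thm:chain}, and also Theorem~\ref{thm:rational} except at
the right endpoint of $I_r$. For that value, take the complete $r$-partite graph
with parts of size two. Deleting $r-2$ independent sets from it never leaves a
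forest, so its chromatic threshold is $\frac{r-2}{r-1}$ by~\cite{ABGKM}. Now use
$\delta_\chi\le\dB$ and \eqref{eq:range}.
\end{proof}

\section{Proof of the upper bound}\label{sec:upper}

We prove Theorem~\ref{thm:frame}. Fix $q$ and $\beta$, and put
\[
\eta=1-(q-1)(1-\beta)>0,\qquad k=\max\{q,\lceil2\eta^{1-q}\rceil\},\qquad L=4k+1.
\]
Throughout this section, $G$ has $n$ vertices and $\delta(G)\ge\beta n$. Hence any
$q-1$ vertices have at least $\eta n$ common neighbours.

\subsection{Links and detours}
For a vertex $v$, let $K(v)$ be the set of ordered $(q-1)$-cliques in $N(v)$.
Greedy choice gives $|K(v)|\ge(\eta n)^{q-1}$. Two distinct vertices $v,v'$ are
\emph{linked} if $|K(v)\cap K(v')|\ge k^{-2}n^{q-1}$. Let $Q$ be the graph of
linked pairs.

\begin{fact}\label{fact:links}
Among any $k$ vertices, two are linked. Consequently, every induced subgraph of
$Q$ has fewer than $k$ components, and every induced path in $Q$ has at most $2k$
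vertices.
\end{fact}

\begin{proof}
Otherwise the union of the $k$ sets $K(v)$ has size at least
$(k\eta^{q-1}-\binom k2k^{-2})n^{q-1}>n^{q-1}$.
\end{proof}

We use the following theorem of Erd\H{o}s~\cite{Erd64}. For fixed $c>0$, $v$ and
$t$, and large $n$, every subset of $[n]^v$ of size at least $cn^v$ contains a
product of $v$ sets of size $t$.

\begin{fact}\label{fact:extend}
Let $\Sigma$ be a graph built from a set $X$ of vertices of $G$ by steps of two
kinds:
\begin{enumerate}[(1)]
\item add a vertex joined to at most $q-1$ earlier vertices;
\item add a copy of $K_{q-1}$ joined to both vertices of a linked pair in $X$.
\end{enumerate}
Let $B$ be a set of at most $b$ vertices outside $X$. If $n$ is large in terms of
$|\Sigma|$, $t$ and $b$, then $G-B$ contains the blowup of $\Sigma$ in which each
vertex of $X$ is kept in place and each other vertex is replaced by $t$ vertices.
\end{fact}

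\begin{proof}
Let $v$ be the number of added vertices. Following the steps gives $\Omega(n^v)$
homomorphisms from $\Sigma$ to $G$ that fix $X$. By the theorem of Erd\H{o}s, they
include a product of sets of size $vt+b+|X|$. Pass to disjoint subsets of size $t$
that avoid $B\cup X$.
\end{proof}

Let $x,y$ be distinct vertices. A \emph{detour} for $xy$ consists of an edge
$x'y'$ of $G$ and two disjoint paths in $Q$, one from $x$ to $x'$ and one from $y$
to $y'$. Each path must have between $2$ and $2k$ vertices. The \emph{interior} of
the detour is the set of its vertices other than $x$ and $y$.

\begin{lemma}\label{lem:detour}
For every $h$ there is a constant $C=C(h,k)$ with the following property. If $G$
is $K_h$-free and has more than $C$ twin classes, then it has a non-edge $xy$ such
that every set of at most $h$ vertices is avoided by the interior of some detour
for $xy$.
\end{lemma}

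\begin{proof}
Put $b=h+2k+2$ and start with $S_0=\varnothing$. While some component of $Q-S_0$
can be disconnected by deleting at most $b$ vertices, add those vertices to $S_0$.
Each step increases the number of components. By Fact~\ref{fact:links}, the
process ends with $|S_0|\le kb$.

Call a pair $X,X'$ of components of $Q-S_0$, possibly equal, \emph{rich} if $G$
has a matching of $h+3$ edges between them. Suppose that a rich pair contains
distinct non-adjacent vertices $x\in X$ and $y\in X'$. Let $B$ be a set of at most
$h$ vertices, and put $B^+=B\cup\{x,y\}$. Choose a matching edge $x'y'$ that avoids
$B^+$, with $x'\in X$ and $y'\in X'$. Take a shortest $x$--$x'$ path in $Q[X]$
avoiding $(B^+\setminus\{x\})\cup\{y'\}$. Then take a shortest $y$--$y'$ path in
$Q[X']$ avoiding $B^+\setminus\{y\}$ and the first path. Both paths exist by the
choice of $S_0$. They are induced, so each has at most $2k$ vertices. Thus $xy$ is
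the required non-edge.

We may therefore assume that every rich pair is complete in $G$. No component is
rich with itself, since $G$ is $K_h$-free. For each pair that is not rich, take a
maximal matching between its members. Let $S$ consist of $S_0$ and the vertices of
these matchings. Outside $S$, every component is independent in $G$, and any two
components are complete or anticomplete to each other. So $G$ has at most
$|S|+k2^{|S|}$ twin classes, and $|S|$ is bounded in terms of $h$ and $k$.
\end{proof}

\begin{lemma}\label{lem:repair}
There is a petal $\Pi$, depending only on $q$ and $\beta$, such that the following
holds for every $b$ and all sufficiently large $n$. Let $P$ be either $\Pi$ or a
path of length $L$ rooted at its two ends. Let $xy$ be a non-edge of $G$, and
suppose that $G+xy$ contains a copy of $P$ that uses $xy$. Suppose that $xy$ has a
detour whose interior avoids this copy. If a set $B$ of at most $b$ vertices
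avoids both the copy and the detour, then $G-B$ contains a copy of $P$ with the
same roots.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:frame}, assuming Lemma~\ref{lem:repair}]
Let $\Phi=\Phi(\Pi,L,m)$ and $h=|\Phi|$. Let $G$ be maximal $\Phi$-free, with $n$
large. Suppose that $G$ has more than $C(h,k)$ twin classes, and take $xy$ from
Lemma~\ref{lem:detour}. By maximality, $G+xy$ contains a copy of $\Phi$. The edge
$xy$ lies in one of its petals or paths, say $P$. Choose a detour whose interior
avoids the copy of $\Phi$. Apply Lemma~\ref{lem:repair}, taking $B$ to be the set
of vertices of this copy outside $P$. Replacing $P$ gives $\Phi\subseteq G$, a
contradiction.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:repair} for $q=2$}
Let $\Pi=C_L$. Here linked vertices have at least $n/k^2$ common neighbours.
Replace every link of the detour by a path of length two through a new vertex
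outside $B$. This gives an odd $x$--$y$ path of length at most $8k$ whose interior
avoids the copy of $P$. Substituting it for $xy$, we obtain a path or cycle
$v_0v_1\cdots v_\ell$ in $G-B$ with the same roots. Here $v_0$ is a root,
$L\le\ell\le L+8k$, and $\ell\equiv L\pmod2$.

Suppose that $\ell>L$. Two of the $k$ vertices $v_0,v_4,\dots,v_{4(k-1)}$ are
linked, say $v_i$ and $v_j$ with $i<j$. By Fact~\ref{fact:extend}, $G$ contains a
large complete bipartite graph with one side in $N(v_i)\cap N(v_j)$ that avoids
$B$ and $v_0,\dots,v_\ell$. Use it to replace the segment $v_i\cdots v_j$ by a path
of length $j-i-2\ge2$. This decreases $\ell$ by exactly two and keeps the roots.
Repeat until $\ell=L$. \qed

\subsection{Proof of Lemma~\ref{lem:repair} for $q\ge3$}
Any two vertices now have at least $\eta n$ common neighbours. So a path of length
$L$ between given ends can be built greedily, and only the petal needs an
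argument.

Greenwell and Lov\'asz~\cite{GL} proved the following for $q\ge3$. Join two
vectors in $[q]^d$ when they differ in every coordinate. Then every proper
$q$-colouring of this graph is a coordinate projection followed by a permutation
of the colours. We need a standard consequence, which is a weak form of a theorem
of M\"uller~\cite{Mul}.

\begin{fact}\label{fact:gadget}
Let $X$ be a finite set, and let $\mathcal R\subseteq[q]^X$ be non-empty and
invariant under permutations of the colours. There is a graph, called a
\emph{gadget}, that contains $X$ as an independent set and whose proper
$q$-colourings restrict on $X$ to exactly the members of $\mathcal R$.
\end{fact}

\begin{proof}
Take the above graph on $[q]^{\mathcal R}$, and add $X$ as a set of new vertices.
For each $x\in X$, add a new $K_{q-1}$ joined to $x$ and to the vector
$(f(x))_{f\in\mathcal R}$. This forces $x$ to have the colour of that vector.
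\end{proof}

A \emph{pattern} is a graph $F$ with a root $o$ and a set of \emph{marked pairs}
of vertices. It is an \emph{obstruction} if $F$ is $q$-colourable, but no proper
$q$-colouring makes all marked pairs monochromatic. Let $F_1,\dots,F_J$ be the
obstructions on at most $2k^3+1$ vertices, up to isomorphism. We let $F_1$ be the
following one. The root is joined to $a_1,\dots,a_q$, the vertices
$b_1,\dots,b_q$ form a clique, and the pairs $\{a_i,b_i\}$ are marked.

Construct a graph $\Pi^*$ as follows. All gadgets use their own new vertices.
\begin{itemize}
\item Take disjoint copies of $F_1,\dots,F_J$ and identify their roots to a single
vertex $o$.
\item For each marked pair $\ell=\ell^0$, add three new pairs
$\ell^1,\ell^2,\ell^3$. For $i=1,2,3$, put a gadget on $\ell^{i-1}\cup\ell^i$ that
forbids exactly the colourings in which $\ell^{i-1}$ is bichromatic and $\ell^i$ is
monochromatic. We call this the \emph{wire} of $\ell$.
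\item On the union of all the pairs $\ell^3$, put a \emph{selector} gadget. It
allows a colouring exactly when, for some $j$, the pair $\ell^3$ is monochromatic
for every marked pair $\ell$ of $F_j$.
\end{itemize}
In a proper $q$-colouring of $\Pi^*$, each $F_j$ would have a bichromatic marked
pair $\ell$. Then $\ell^3$ would be bichromatic, and the selector would be
violated. Hence $\chi(\Pi^*)>q$.

Let $\Pi^*_j$ be obtained from $\Pi^*$ by deleting $F_j-o$ and the wires of $F_j$,
but keeping $o$ and the pairs $\ell^3$. We note that
\begin{equation}\label{eq:colour}
\begin{gathered}
\text{$\Pi_j^*$ has a proper $q$-colouring in which $o$ has colour $q$}\\
\text{and all the pairs $\ell^3$ belonging to $F_j$ have colour $1$.}
\end{gathered}
\end{equation}
Indeed, colour the other $F_i$ properly, with colour $q$ on $o$, and copy the
colours of their marked pairs along the wires. The selector is satisfied by the
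index $j$.

The graph $F_1-o$ has a proper $q$-colouring with all marked pairs monochromatic.
So \eqref{eq:colour} with $j=1$ shows that $\Pi^*-o$ is $q$-colourable. Let $\Pi$
be a minimal subgraph of $\Pi^*$ that is not $q$-colourable. Then $\Pi$ is a petal
with root $o$, and $\Pi-e$ is $q$-colourable for every edge $e$.

\begin{claim}\label{claim:universal}
Suppose that $G-B$ contains a copy of some $F_j$ in which every marked pair is
linked. Then $G-B$ contains a copy of $\Pi^*$ with the same root.
\end{claim}

\begin{poc}
Build $\Sigma$ from the vertices of this copy. First add a clique $c_1,\dots,c_q$
with $c_1,\dots,c_{q-1}$ joined to $o$. Then, for each marked pair $\ell$ of
$F_j$, add:
\begin{itemize}
\item a clique $d_1,\dots,d_q$ with $d_1,\dots,d_{q-1}$ joined to both vertices of
$\ell$;
\item a vertex $f$ joined to $d_1$ and $c_1$;
\item $q-2$ vertices that extend $d_1f$ to a $K_q$, and $q-2$ vertices that extend
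$fc_1$ to a $K_q$.
\end{itemize}
Since $q\ge3$, this uses only the steps of Fact~\ref{fact:extend}. It therefore
suffices to find a homomorphism from $\Pi^*$ to $\Sigma\cup F_j$ that fixes
$V(F_j)$ and maps no other vertex into $V(F_j)$.

Map $\Pi_j^*-o$ to $c_1,\dots,c_q$ according to the colouring
\eqref{eq:colour}. For a marked pair $\ell$ of $F_j$, the pair $\ell^3$ is then
mapped to $c_1$. Map $\ell^1$ to $d_1$ and $\ell^2$ to $f$. The first gadget of the
wire has a colouring with colour $q$ on $\ell$ and colour $1$ on $\ell^1$. Use it
to map the vertices of that gadget outside $\ell$ to $d_1,\dots,d_q$. Each of the
other two gadgets has a colouring in which its two pairs are monochromatic in
different colours. Use these to map them to the cliques containing $d_1f$ and
$fc_1$, respectively.
\end{poc}

Now take a copy of $\Pi$ in $G+xy$ and a detour as in Lemma~\ref{lem:repair}. Let
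$X$ be the union of their vertex sets. Let $F\subseteq G$ be the graph on $X$
formed by the edges of $\Pi-xy$ and the edge $x'y'$ of the detour. It is
$q$-colourable, because $x'$ and $y'$ lie outside the copy of $\Pi$. However, no
proper $q$-colouring of $F$ is constant on the components of $Q[X]$. Such a
colouring would give $x,y$ the distinct colours of $x',y'$, and so it would colour
$\Pi$ properly.

For each pair of components of $Q[X]$, possibly equal, keep one edge of $F$
between them if there is one. By Fact~\ref{fact:links}, the kept edges have at
most $k^2$ endpoints. Within each component, join one of these endpoints to all
the others by shortest paths in $Q[X]$, and mark the edges of these paths.
Together with the root of $\Pi$, this gives a pattern on at most $2k^3+1$
vertices.

This pattern is $q$-colourable, being a subgraph of $F$. Suppose that it has a
proper $q$-colouring with all marked pairs monochromatic. Give each component of
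$Q[X]$ the common colour of its endpoints, or any colour if it has none. This
colours $F$ properly, which is impossible. So the pattern is one of the $F_j$, and
Claim~\ref{claim:universal} completes the proof. \qed

\section{Proof of the irrational value}\label{sec:irr}

Given a finite set $R=R_A\cup R_B$ of roots, a \emph{rooted bipartite graph} is a
bipartite graph with sides $A\supseteq R_A$ and $B\supseteq R_B$. Embeddings
between such graphs must preserve the sides and fix every root. We first solve an
extremal problem for a finite family.

\begin{prop}\label{prop:family}
There are an irrational $\alpha\in\mathbb Q(\sqrt{21})\cap(\frac25,\frac12)$, a
non-empty set $R$ of roots, and a finite family $\mathcal F$ of rooted bipartite
graphs with the following properties.
\begin{enumerate}[(i)]
\item For every $\eps>0$, every sufficiently large rooted bipartite graph $G$ with
$\delta(G)\ge(\alpha+\eps)|G|$ contains a member of $\mathcal F$.
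\item For all $\eps>0$ and $N$, there are arbitrarily large $\mathcal F$-free
rooted bipartite graphs $G$ with $\delta(G)\ge(\alpha-\eps)|G|$ that contain a
matching $v_1v_1',\dots,v_Nv_N'$ of non-root vertices as follows. All $v_i$ lie in
$A$, and for $i\ne j$ the graph $G+v_jv_i'$ contains a member of $\mathcal F$ whose
non-root vertices are $v_i,v_j,v_i'$.
\end{enumerate}
\end{prop}

\subsection{From a family to a single graph}
We deduce Theorem~\ref{thm:irrational} from Proposition~\ref{prop:family}. Number
the roots $1,\dots,|R|$ and put $\ell=|R|+2$. A \emph{configuration} is one of the
following graphs. Its vertices are coloured $A$ or $B$, and some are designated as
\emph{leaves}.
\begin{itemize}
\item A star with $\ell$ leaves, all of its vertices coloured $A$.
\item A matching of $\ell$ edges, all of its vertices coloured $A$, with one end of
each edge designated as a leaf.
\item A member of $\mathcal F$ coloured by its sides, with $i+1$ new leaves
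attached to the $i$th root for each $i$. A leaf has the colour of its root.
\end{itemize}
The monochromatic edges of a configuration are exactly those at the designated
leaves. Switching the colour of all these leaves gives a proper colouring. A graph
with a vertex partition $(A,B)$ \emph{displays} a configuration if it contains a
copy whose colours agree with the partition, possibly after exchanging $A$ and
$B$. Edges within $A$ or within $B$ are \emph{inside edges}.

An \emph{even tie} between two vertices consists of $6\ell$ internally disjoint
paths of length $4$ with new internal vertices. An \emph{odd tie} is the same with
paths of length $5$. List the configurations as $(Q_j)_{j\in\mathbb Z_J}$ with
$J\ge3$ odd, repeating one if necessary. Let $H$ consist of disjoint copies of the
$Q_j$, new vertices $h_j$ for $j\in\mathbb Z_J$, and the following ties. Tie each
non-leaf of $Q_j$ to $h_j$, and each leaf of $Q_j$ to $h_{j+1}$. The tie is even
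for a vertex of colour $A$ and odd for a vertex of colour $B$.

\begin{lemma}\label{lem:display}
Let $G$ be an $n$-vertex graph with a vertex partition $(A,B)$.
\begin{enumerate}[(a)]
\item If $H\subseteq G$, then $G$ displays a configuration.
\item Suppose that $n$ is large, that every vertex has at least $n/5$ neighbours
across the partition, and that all but $n/100$ vertices have at least $0.39n$ such
neighbours. If $G$ displays a configuration, then $H\subseteq G$.
\end{enumerate}
\end{lemma}

\begin{proof}
A tie is \emph{respected} if it is even and its ends are on the same side, or it is
odd and its ends are on opposite sides.

(a) If some tie is not respected, choose an inside edge on each of its $6\ell$
paths. Either $2\ell$ of these edges meet the same end of the tie, or $2\ell$ of
them meet neither end. In the first case the star is displayed. In the second case
these edges form a matching, and $\ell$ of them lie on one side. So we may assume
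that all ties are respected. As $J$ is odd, some $h_j$ and $h_{j+1}$ lie on the
same side. Then $Q_j$ is displayed.

(b) Call a vertex typical if it has at least $0.39n$ neighbours across. Both sides
contain typical vertices, so both have size at most $0.61n$. Hence two typical
vertices on one side have at least $0.17n$ common neighbours on the other. Also,
every vertex has at least $0.19n$ typical neighbours across. So any two vertices
on the same side are joined by a path of length $4$ whose interior avoids any
given bounded set. The same holds with length $5$ for vertices on opposite sides.

Suppose that $Q_j$ is displayed. Choose new vertices for $h_j$ and $h_{j+1}$ on the
side that represents colour $A$. Choose the other $h_i$ so that all other
consecutive pairs lie on opposite sides. For $i\ne j$, the requirement that the
ties be respected then prescribes a proper $2$-colouring of $Q_i$. By the theorem
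of Erd\H{o}s quoted above, there is a large complete bipartite graph between $A$
and $B$ that avoids the vertices used so far. Embed these $Q_i$ in it with the
prescribed sides. Finally, add the ties greedily.
\end{proof}

The graph $H$ is connected, and it is not bipartite by (a). Placing the vertices as
in the proof of (b), with $Q_j$ the star, shows that deleting the centre of the
star makes $H$ bipartite. Hence $\chi(H)=3$.

We also need a stability theorem~\cite{LS}; see~\cite[Lemma 4.1]{HLR}. If
$\chi(H)=3$ and $\eps>0$, then every $H$-free graph on $n$ vertices with minimum
degree at least $(2/5+\eps)n$ can be made bipartite by deleting $o(n^2)$ edges.

\begin{proof}[Proof of Theorem~\ref{thm:irrational}]
We show that $\dB(H)=\alpha$. For the upper bound, let $G$ be maximal $H$-free with
$\delta(G)\ge(\alpha+\eps)n$ and $n=|G|$ large. Let $(A,B)$ be a maximum cut. Every
vertex has at least half of its neighbours across, and there are $o(n^2)$ inside
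edges. So Lemma~\ref{lem:display}(b) applies, and $G$ displays no configuration.
In particular, the inside edges contain no star with $\ell$ edges and no matching
with $2\ell$ edges. They therefore touch at most $4\ell^2$ vertices.

Let $G^+$ be obtained from $G$ by adding all missing edges between $A$ and $B$.
Suppose that $H\subseteq G^+$. Then $G^+$ displays a configuration. It must be of
the third kind, since $G$ and $G^+$ have the same inside edges. Its monochromatic
edges form a star forest in $G$. Delete the leaves of this forest and all inside
edges from $G$, and regard the centres as roots, exchanging the names of the sides
if necessary. The resulting rooted bipartite graph has minimum degree at least
$(\alpha+\eps/2)n$. By Proposition~\ref{prop:family}(i), it contains a member of
$\mathcal F$. Restoring the leaves, we see that $G$ displays a configuration, a
contradiction. So $G^+$ is $H$-free, and $G=G^+$ by maximality. Thus $G$ has at
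most $4\ell^2+2$ twin classes.

For the lower bound, take a large graph $G_0$ from
Proposition~\ref{prop:family}(ii), with $\eps$ small. Join the $i$th root to $i+1$
non-root vertices on its own side. Choose all these vertices distinct and outside
the given matching, and call the resulting graph $G$. It displays neither the star
nor the matching. Suppose that it displays a configuration of the third kind. The
monochromatic edges are then mapped onto the inside edges of $G$. The stars have
distinct sizes, all at least two, so every root is fixed and the sides are
preserved. This embeds a member of $\mathcal F$ in $G_0$, which is impossible. By
Lemma~\ref{lem:display}(a), $G$ is $H$-free.

If $v_i$ and $v_j$ are twins in a supergraph of $G$, that supergraph contains
$G+v_jv_i'$. This graph displays a configuration, so it contains $H$ by
Lemma~\ref{lem:display}(b). Fact~\ref{fact:lower} gives $\dB(H)\ge\alpha$.
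\end{proof}

\subsection{Forcing a geometric sequence}
Put $\lambda=(5-\sqrt{21})/2$, $\omega=10^{-5}$, and $c_k=\omega\lambda^k$ for
$k\ge-1$. Then $0.2<\lambda<0.21$ and $c_{k-1}+c_{k+1}=5c_k$.

Consider a bipartite graph with sides $A,B$ and non-negative vertex weights. Some
vertices are \emph{active}, and each active vertex has an \emph{index} in
$\mathbb Z_9$ and a \emph{phase} in $\mathbb Z_{12}$. Some active vertices of phase
$0$ are \emph{anchors}. Let $u$ have index $i$ and phase $\rho$. An active vertex
on the other side is called
\begin{itemize}
\item a \emph{forward} or \emph{backward partner} of $u$ if it has index $i$ and
phase $\rho+1$ or $\rho-1$, respectively;
\item a \emph{horizontal partner} of $u$ if it has index $i\pm1$ and phase $\rho$;
\item a \emph{rival} of $u$ if it has phase $\rho$ and one of the other seven
indices.
\end{itemize}
Partners adjacent to $u$ are its forward, backward and horizontal
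\emph{neighbours}, and $\operatorname{gain}(u)$ is their total weight. Let
$\operatorname{loss}(u)$ be the total weight of the rivals not adjacent to $u$. A
walk is \emph{level} if every step goes to a partner and there are equally many
forward and backward steps. We impose two rules.
\begin{enumerate}[label=(R\arabic*)]
\item Two rivals are non-adjacent if both are anchors, or if they are joined by a
level walk of length at most $14$.
\item Anchors have no backward neighbours, and their horizontal neighbours are
anchors.
\end{enumerate}

\begin{lemma}\label{lem:chain}
Let $\tau_A,\tau_B$ be real numbers with $\tau_A+\tau_B>0$ and
$\tau:=\max\{\tau_A,\tau_B\}\le10^{-7}\omega$. Put $\gamma=\tau/100$. No graph
obeying \textup{(R1)} and \textup{(R2)} satisfies the following for both sides
$X\in\{A,B\}$.\begin{enumerate}[label=\textup{(W\arabic*)}]
\item For each $i$, the weight of the anchors of index $i$ in $X$ is within
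$\gamma$ of $c_0$.
\item For all $i,\rho$, the active vertices of index $i$ and phase $\rho$ in $X$
have weight at most $\tau+\sum_{k\ge0,\,k\equiv\rho}c_k$.
\item For every active $u\notin X$, the difference
$\operatorname{loss}(u)-\operatorname{gain}(u)$ is at most $\gamma$ if $u$ is not
an anchor, and at most $c_{-1}-\tau_X+\gamma$ if it is.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that such a graph exists. By symmetry, assume that
$\tau=\tau_A\ge|\tau_B|$. Let $Y_{-1}=\varnothing$, let $Y_0$ be the set of
anchors, and let $Y_{k+1}$ be the set of forward neighbours of vertices in $Y_k$.
The vertices of $Y_k$ have phase $k$, and they fall into $18$ \emph{classes}
according to side and index. For a side $X$, let $x_k\in\mathbb R^9$ list the
weights of the classes of $Y_k$ in $X$. Put $x_{-1}=(c_{-1}-\tau_X)\one$ and
$e_k=x_k-c_k\one$. We write a superscript $X$ when the side matters.

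Let $M$ be the $9\times9$ matrix with $M_{ij}=-1$ if $j=i\pm1$ in $\mathbb Z_9$,
and $M_{ij}=1$ otherwise. It is symmetric, $M\one=5\cdot\one$, and its Euclidean
operator norm on $\one^\perp$ is at most $4$. We prove the following by induction
on $k\ge0$.
\begin{enumerate}[label=(\alph*$_k$)]
\item Backward neighbours of $Y_k$ lie in $Y_{k-1}$, horizontal neighbours of $Y_k$
lie in $Y_k$, and $Y_{k+1}$ is disjoint from $Y_0\cup\dots\cup Y_k$.
\item Any two vertices of $Y_k$ are joined by a walk of at most $11$ horizontal
steps.
\item On both sides, $x_{k+1}\ge Mx_k-x_{k-1}-\gamma\one$ in every coordinate.
\end{enumerate}
Fix $k$ and assume these statements for all $j<k$. In particular,
$Y_0,\dots,Y_k$ are disjoint.

\begin{claim}\label{claim:linear}
There are numbers $\tau=D_0,D_1,\dots,D_k$ such that $D_{j+1}\ge4D_j$,
$\|e_j\|_\infty\le D_j$ on both sides, and $D_k\le c_k/1000$.
\end{claim}

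\begin{poc}
Define $u_{-1}=0$, $u_0=1$ and $u_{j+1}=5u_j-u_{j-1}$. Then
$4u_j\le u_{j+1}\le5u_j$ for $j\ge0$. Similarly, define $U_{-1}=0$, $U_0=I$ and
$U_{j+1}=MU_j-U_{j-1}$. Then $U_j$ is symmetric and $U_j\one=u_j\one$. Since
$4u_j+u_{j-1}\le u_{j+1}$, induction on $\one^\perp$ gives $\|U_j\|\le u_j$.

For $j<k$, statement (c$_j$) gives $e_{j+1}=Me_j-e_{j-1}-\gamma\one+s_j$ with
$s_j\ge0$. As $e_{-1}=-\tau_X\one$, for $0\le j\le k$ we get
\[
e_j=\tau_Xu_{j-1}\one+\Bigl(U_je_0-\gamma\sum_{i=0}^{j-1}u_i\one\Bigr)
+\sum_{i=0}^{j-1}U_{j-1-i}s_i .
\]
By (W1), $\|e_0\|_2\le3\gamma$. So each coordinate of the bracket has absolute
value at most $4\gamma u_j=0.04\tau u_j$. Put
$P_j=\sum_{i=0}^{j-1}u_{j-1-i}\|s_i\|_1$. The coordinates of the last term sum to
$P_j$, and each has absolute value at most $P_j$. Thus
$D_j:=\tau u_j+P_j^A+P_j^B$ satisfies $D_{j+1}\ge4D_j$ and
$\|e_j\|_\infty\le D_j$.

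It remains to bound $D_k$. The case $k=0$ is clear, so let $k\ge1$. Let $E^X$ be
the sum of the coordinates of $e_k^X$. Using $u_k/5\le u_{k-1}\le u_k/4$, we obtain
\[
E^A\ge P_k^A+\tau u_k,\qquad E^B\ge P_k^B-3\tau u_k,
\qquad\text{and hence}\qquad D_k\le4E^A+E^B .
\]
Apply (W2) to the disjoint sets $Y_j$ with $0\le j\le k$ and
$j\equiv k\pmod{12}$. It shows that every coordinate of $e_k$ is at most
\[
\tau+\sum_{j>k,\ j\equiv k}c_j+\sum_{0\le j<k,\ j\equiv k}D_j
\le\tau+2\cdot4^{-12}(c_k+D_k).
\]
Therefore $D_k\le45\tau+10^{-5}(c_k+D_k)$. If $k\ge3$, then $u_k\ge115$ and
$45\tau\le0.4D_k$. If $k\le2$, then $45\tau\le2\cdot10^{-4}c_k$. In both cases
$D_k\le c_k/1000$.
\end{poc}

Let $Y=Y_0\cup\dots\cup Y_k$. By (W2) and the claim, on each side the active
vertices outside $Y$ of a given index and phase $\rho$ have weight at most
$0.003c_k+\sum_{j>k,\,j\equiv\rho}c_j$. The partners of a vertex use four
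combinations of index and phase. Consequently,
\begin{equation}\label{eq:rest}
\text{the partners outside $Y$ of a vertex of phase $k$ or $k-1$ weigh at most $c_k/4$.}
\end{equation}
If $k\ge1$, then by (b$_{k-1}$) any two vertices of $Y_k$ are joined by a level
walk of length at most $13$. So (R1) shows that rivals in $Y_k$ are non-adjacent.
This also holds for $k=0$, since $Y_0$ consists of anchors.

\smallskip
\emph{Proof of \textup{(a$_k$)}.} For $k=0$, use (R2). Let $k\ge1$, and let $u$ be
a backward or horizontal neighbour of some $v\in Y_k$. Suppose that $u\notin Y$.
By (a$_j$) for $j<k$, no partner adjacent to $u$ lies in
$Y_0\cup\dots\cup Y_{k-1}$. The partners of $u$ in $Y_k$ form at most two classes.
So \eqref{eq:rest} gives $\operatorname{gain}(u)<3c_k$.

In the backward case, $u$ is joined to every vertex of $Y_{k-1}$ by a level walk
of length at most $13$. In the horizontal case, it is joined to every vertex of
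$Y_k$ by a level walk of length at most $14$. By (R1), $u$ is non-adjacent to seven
classes of rivals, so $\operatorname{loss}(u)>6c_k$. Since $u$ is not an anchor
and $\gamma\le c_k$, this contradicts (W3).

Hence $u\in Y_j$ for some $j\le k$. If $j=k$, then $u$ is a horizontal neighbour,
by its phase. If $j<k$, then (a$_j$) forces $j=k-1$, and $u$ is a backward
neighbour. Finally, a forward neighbour of $v$ does not lie in $Y_k$, by its phase.
It does not lie in $Y_j$ with $j<k$ either, since then $v\in Y_{j-1}$.

\smallskip
\emph{Proof of \textup{(b$_k$)} and \textup{(c$_k$)}.} Every class of $Y_k$ has
weight at least $0.999c_k$, so it is non-empty. Let $v\in Y_k$ have index $i$, and
let $\mu(v)$ be the weight of its horizontal partners in $Y_k$ that are not
adjacent to it. By (a$_k$) and (W3), the weights on the side opposite to $v$
satisfy
\[
0\le\mu(v)\le x_{k+1}(i)-(Mx_k-x_{k-1})(i)+\gamma .
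\]
For $k=0$, the term $x_{-1}(i)$ is the extra allowance for anchors in (W3). This
proves (c$_k$).

We have $(Mx_k-x_{k-1})(i)\ge c_{k+1}-10D_k>\gamma$, and $x_{k+1}(i)\le c_k/4$ by
\eqref{eq:rest}. So $\mu(v)\le c_k/4$. It follows that $v$ has a neighbour in each
of its two horizontal partner classes, and that any two vertices in one class have
a common horizontal neighbour. Since $9$ is odd, the $18$ classes form a single
cycle under the horizontal relation. This proves (b$_k$).

\smallskip
The induction is complete. Claim~\ref{claim:linear} now gives
$0<\tau\le c_k/1000$ for every $k$, which is impossible.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:family}}
We use the roots to assign roles to the vertices and to control how many vertices
play each role.

\paragraph{Sorts and target weights.}
Choose a rational $b_0$ such that $t^*:=c_{-1}-b_0$ lies in $(0,10^{-7}\omega]$.
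Let $a_0=10^{-3}$, and let $\kappa\in(0,1/4)$ be a small rational to be fixed
below. We set
\[
a^*=a_0+\kappa t^*,\qquad \alpha=(1-a^*)/2 .
\]
Then $\alpha$ is irrational and lies in $\mathbb Q(\sqrt{21})\cap(\frac25,\frac12)$.

We define a finite set $\mathcal S$ of \emph{sorts}. Each sort $\sigma$ has a
target weight $w_\sigma(t)=p_\sigma+d_\sigma t$ with rational coefficients.
\begin{itemize}
\item For each $i\in\mathbb Z_9$ there is an \emph{anchor sort} of index $i$ and
phase $0$, with target weight $c_0$.
\item For each $i\in\mathbb Z_9$ and $1\le\rho\le12$ there is a sort of index $i$
and phase $\rho\bmod12$. Its target weight is determined by
$w_\sigma(t^*)=\sum_{k\ge1,\,k\equiv\rho}c_k=\omega\lambda^\rho/(1-\lambda^{12})$.
These sorts and the anchor sorts are \emph{active}.
\item Each active sort $\sigma$ has its own \emph{buffer sort}, with target weight
\[
a_0+\kappa t-\sum_{\sigma'}w_{\sigma'}(t)-[\sigma\text{ is an anchor sort}](b_0+t).
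\]
The sum is over the at most six sorts $\sigma'$ that are partners of $\sigma$, and
$[\,\cdot\,]$ denotes an indicator.
\item There are three further sorts: the \emph{meter} $\mathsf m$, with target
weight $t$; the \emph{spare} sort, with target weight $0$; and the \emph{filler},
whose target weight makes the total equal to $1$.
\end{itemize}
All the numbers $w_\sigma(t^*)$ are non-negative. For a sort of the second kind,
the conjugate of $w_\sigma(t^*)$ in $\mathbb Q(\sqrt{21})$ lies in
$(-1.01\omega,0)$. Also, $t^*$ exceeds its conjugate by $\omega\sqrt{21}$. Hence
$0<d_\sigma<1/2$ for these sorts. It follows that the buffer of an anchor sort has
$d_\sigma\le-3/4$. All coefficients $p_\sigma,d_\sigma$ are bounded independently
of $\kappa$.

\paragraph{Costs.}
Let $\mathcal J=\mathcal S\times\{+,-\}$. For a sort $\sigma$, define
$f_\sigma\in\mathbb Q^{\mathcal J}$ by
\[
f_\sigma(\pi,\pm)=a_0+\kappa[\sigma=\mathsf m]
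\pm\nu\bigl([\sigma=\pi]-p_\pi-d_\pi[\sigma=\mathsf m]\bigr).
\]
Here $\nu\in(0,1)$ is a rational, independent of $\kappa$, which is small enough
that all these numbers lie in $(0,1)$. Put $C=(1+8|\mathcal S|)/\nu$, and fix
$\kappa\le1/(1600C)$.

For every probability vector $z$ on $\mathcal S$, writing $t=z_{\mathsf m}$, we
have
\begin{equation}\label{eq:cost}
\sum_\sigma z_\sigma f_\sigma(\pi,\pm)=a_0+\kappa t\pm\nu\,(z_\pi-w_\pi(t)).
\end{equation}
Moreover,
\begin{equation}\label{eq:gap}
\text{if $\sigma\ne\sigma'$, then $f_\sigma(j)>f_{\sigma'}(j)+\nu/4$ for some $j\in\mathcal J$.}
\end{equation}
If neither sort is the meter, take $j=(\sigma,+)$. Otherwise, let $\pi$ be the
buffer of an anchor sort, with $\pi\ne\sigma,\sigma'$. One of $(\pi,+)$ and
$(\pi,-)$ then gives a difference of at least $3\nu/4-\kappa$.

\paragraph{The family.}
Let $m$ be a common denominator of all the costs. On each side, take one group of
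$m$ roots for each $j\in\mathcal J$. The \emph{profile} of a non-root vertex $v$ is
the vector $f(v)$ whose $j$th entry is the proportion of the $j$th group on the
other side that is not adjacent to $v$. We say that $v$ \emph{has sort} $\sigma$ if
$f(v)\le f_\sigma+(\nu/4)\one$. We impose the following rules.
\begin{enumerate}
\item[(R0)] Every non-root vertex $v$ satisfies $f(v)\ge f_\sigma$ for some
$\sigma$.
\end{enumerate}
By (R0) and \eqref{eq:gap}, a vertex has at most one sort, and if it has one, it is
the $\sigma$ in (R0). A vertex with an active sort is active, and it inherits its
index, phase and anchor status from that sort. We then impose (R1), (R2) and:
\begin{enumerate}
\item[(R3)] No edge joins a vertex of an active sort to a vertex of its buffer
sort.
\item[(R4)] There is no path on three vertices of the spare sort.
\end{enumerate}
Let $\mathcal F$ consist of all rooted bipartite graphs with at most $15$ non-root
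vertices that break one of (R0)--(R4). Adding edges can only decrease profiles, so
a graph that breaks a rule cannot be repaired by adding edges. Every violation is
witnessed by the roots and at most $15$ other vertices. Hence a rooted bipartite
graph is $\mathcal F$-free exactly when it obeys all five rules.

\paragraph{Proof of (i).}
Suppose that $G$ is $\mathcal F$-free with $\delta(G)\ge(\alpha+\eps)n$ and $n=|G|$
large. For a side $X$, let $n_X$ be the number of its non-root vertices, and give
each of them weight $1/n_X$. Every vertex on the other side has non-neighbours of
weight at most $a_X:=1-(\alpha+\eps/2)n/n_X$ in $X$. Since $1/n_A+1/n_B\ge4/n$,
\[
a_A+a_B<2-4\alpha=2a^*.
\]

Assign to each non-root vertex of $X$ a sort $\sigma$ as in (R0). Let $z$ be the
resulting distribution, and put $t_X=z_{\mathsf m}\ge0$ and
$\xi_X=a_X-a_0-\kappa t_X$. By double counting, each coordinate of the average
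profile is at most $a_X$. So \eqref{eq:cost} gives
$\nu|z_\pi-w_\pi(t_X)|\le\xi_X$ for every $\pi$. In particular, $\xi_X\ge0$.

A vertex that does not have its assigned sort exceeds the assigned cost by more
than $\nu/4$ in some coordinate. Summing over all $2|\mathcal S|$ coordinates shows
that these vertices have weight at most $8|\mathcal S|\xi_X/\nu$. Thus, for every
$\pi$,
\begin{equation}\label{eq:weights}
\text{the weight of the vertices of sort $\pi$ in $X$ is within $C\xi_X$ of $w_\pi(t_X)$.}
\end{equation}

Put $\tau_X=t^*-t_X$ and $\tau=\max\{\tau_A,\tau_B\}\le t^*$. The inequality
$a_A+a_B<2a^*$ becomes
\[
0\le\xi_A+\xi_B<\kappa(\tau_A+\tau_B).
\]
So $\tau_A+\tau_B>0$ and $|\tau_X|\le\tau$. Also
$8C\xi_X\le16C\kappa\tau\le\tau/100=:\gamma$. Now \eqref{eq:weights} gives (W1). It
also gives (W2), because $|d_\sigma|<1/2$ for active sorts.

For (W3), let $u\notin X$ be active. By (R3), its non-neighbours include its whole
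buffer sort. They also include all its partners except for weight
$\operatorname{gain}(u)$, and rivals of weight $\operatorname{loss}(u)$. Apply
\eqref{eq:weights} to the buffer and the partner sorts, at most seven sorts in all.
By the definition of the buffer weight,
\[
a_X\ge a_0+\kappa t_X-[u\text{ is an anchor}](b_0+t_X)-7C\xi_X
-\operatorname{gain}(u)+\operatorname{loss}(u).
\]
Since $b_0+t_X=c_{-1}-\tau_X$, this gives (W3). We have contradicted
Lemma~\ref{lem:chain}.

\paragraph{Proof of (ii).}
Choose $k_0\ge1$ with $c_{k_0+1}<\eps$, and let $n$ be large. On each side, take
$N$ vertices of the spare sort and $w_\sigma(t^*)n+O(1)$ vertices of every other
sort $\sigma$. Split each sort into $m$ nearly equal parts. Regard each group of
roots as a copy of $\mathbb Z_m$. In group $j$ on the other side, join the $i$th
part of sort $\sigma$ to all roots except $i,i+1,\dots,i+mf_\sigma(j)-1$. Each
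vertex of sort $\sigma$ then has profile exactly $f_\sigma$, so (R0) holds. By
\eqref{eq:cost}, every root misses $a^*n+O(1)$ vertices on the other side.

The anchors form \emph{layer} $0$. For $1\le k\le k_0$, on each side and for each
index, place $c_kn+O(1)$ non-anchor vertices of phase $k$ in layer $k$. Choose the
layers to be disjoint. The remaining active vertices are \emph{idle}. Join all
pairs of non-root vertices on opposite sides, with these exceptions.
\begin{itemize}
\item A vertex in layer $k$ is adjacent to a forward, horizontal or backward
partner only if that partner lies in layer $k+1$, $k$ or $k-1$, respectively. Idle
vertices are adjacent to none of their partners.
\item Rivals in the same layer are non-adjacent.
\item There are no edges between an active sort and its buffer.
\item The spare vertices span only a perfect matching $v_1v_1',\dots,v_Nv_N'$, with
all $v_i$ in $A$.
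\end{itemize}
A level walk of positive length starts and ends in the same layer, so (R1) holds.
Rules (R2)--(R4) are immediate. For $i\ne j$, adding $v_jv_i'$ breaks (R4), as
required.

It remains to count non-neighbours on the other side, up to errors $O(1)$. An idle
vertex misses exactly its buffer and its partners, which is $a^*n$ vertices. A
vertex in layer $k$ with $1\le k<k_0$ misses
\[
\bigl(a^*-(c_{k-1}+2c_k+c_{k+1})+7c_k\bigr)n=a^*n
\]
vertices. The same count holds for $k=0$: an anchor has no backward neighbours, but
its buffer is smaller by $(b_0+t^*)n=c_{-1}n$. A vertex in layer $k_0$ misses
$(a^*+c_{k_0+1})n$ vertices. Every other non-root vertex misses at most
$\omega n<a^*n$ vertices. The graph has $2n+O(1)$ vertices, so its minimum degree is
at least $\alpha-\eps$ times its order. \qed

\section{Concluding remarks}\label{sec:end}

We have determined the closure and the rational points of each set $\DB^{(r)}$.
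This does not determine the set itself, because of
Theorem~\ref{thm:irrational}. In fact, varying $\kappa$ in Section~\ref{sec:irr}
gives infinitely many irrational values. So the irrational part of
\cite[Question 5.1]{HLR} remains open.

\begin{ques}
Which irrational numbers lie in $\DB$? Is every blowup threshold algebraic?
\end{ques}

The graphs used in our lower bounds have chromatic number at most $\chi(H)$. They
therefore map to a clique that is too small to contain $H$, and they give no lower
bound for the homomorphism threshold.

\begin{ques}
Is every rational number in $(0,1)$ equal to $\delta_{\rm hom}(H)$ for some graph
$H$?
\end{ques}

\end{document}
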